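\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\Cantor}{2^{\nats}}
\newcommand{\baire}{\nats^{<\nats}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\subgraph}{\subseteq_{\mathbf{s}}}
\newcommand{\sg}{\mathsf{S}}
\newcommand{\wf}{\mathsf{WF}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{open}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{Embeddability of graphs and sharps}
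\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a countable graph $G$, and consider the task of deciding whether an input graph has a subgraph isomorphic to $G$. Cipriani and Pauly proved that the induced version of this task is complete analytic whenever $G$ is infinite, and asked which complexities the non-induced version can have. We construct a computable graph whose subgraph problem is not Borel, lies strictly below $\wf$ in the Weihrauch lattice, and is complete analytic if and only if $0^\#$ exists. The statement that every subgraph problem is Borel or complete analytic is equivalent to analytic determinacy. Moreover, the set of graphs with a Borel subgraph problem is $\bS^1_2$-hard, so it has no analytic or coanalytic characterization.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the \emph{subgraph problem} of a fixed countable graph $G$, that is, the set
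\[\Sub(G):=\{H : H \text{ is a countable graph with a subgraph isomorphic to } G\}.\]
This set is always analytic. The question is how its complexity depends on $G$.

Infinite problems of this kind were considered by Hirst and Lempp \cite{HL}, and in the Weihrauch lattice by BeMent, Hirst and Wallace \cite{BHW}. Cipriani and Pauly \cite{CP} settled the induced version: it is open for finite $G$ and complete analytic for infinite $G$. They also proved that $\Sub(G)$ is complete analytic when $G$ contains a ray, and found rayless graphs whose problems are complete for $\Sigma^0_{2k+1}$ and for $\Pi^0_{2k+2}$. They asked whether anything else can occur \cite[\S5]{CP}. Their results suggest a classification in which a structural property of $G$ separates a hierarchy of Borel cases from the complete analytic ones.

We show that there is no such classification. Our main result (Theorem~\ref{main}) is the following.
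\begin{quote}
\emph{There is a computable connected rayless graph $G$ such that $\Sub(G)$ is not Borel, is not $\Sigma^1_1$-complete under computable reductions, and is complete analytic under continuous reductions if and only if $0^\#$ exists.}
\end{quote}
This answers the question of Cipriani and Pauly in ZFC. It also shows that ZFC, if consistent, does not prove the Borel versus complete dichotomy for subgraph problems. Assuming determinacy restores the dichotomy but does not make the dividing line simple: the graphs on the Borel side form a $\bS^1_2$-hard set. Table~\ref{summary} lists the results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
Statement & Status & Reference\\ \hline
every $\Sub(G)$ is Borel or $\bS^1_1$-complete & equivalent to analytic determinacy & Cor.~\ref{dichotomy}\\ \hline
the same, for computable $G$ & equivalent to ``$0^\#$ exists'' & Cor.~\ref{dichotomy}\\ \hline
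the same, with computable reductions too & false & Thm.~\ref{main}\\ \hline
``$\Sub(G)$ is Borel'', as a property of $G$ & $\bS^1_2$-hard & Thm.~\ref{sigma12}\\ \hline
some $\Sub(G)$ is $\bP^0_{\beta+1}$- ($\bS^0_{\beta+2}$-)complete & true for $\omega^2\le\beta<\omega_1$ & Thm.~\ref{levels}\\ \hline
\end{tabular}
\caption{Summary of the results.}\label{summary}
\end{table}

For arbitrary analytic sets, the link between such dichotomies and sharps is due to Harrington \cite{Har} and Steel \cite{Steel}, and the set-theoretic part of our proof adapts Harrington's argument. The new part is to realize such behavior by a single forbidden subgraph. Embeddability of graphs is a complete analytic quasi-order \cite{LR}, and its restrictions to suitable Borel classes represent all analytic quasi-orders \cite{FMR}. In such coding results one chooses the admissible inputs. Here every graph is an input, and all of them must be prevented from coding more than we intend.

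We collect notation and known theorems in \S\ref{background}. In \S\ref{coding} we prove a coding theorem that turns a family of trees into a graph, with both a lower and an upper bound on its subgraph problem. The results above are derived from it in \S\ref{applications}.

\section{Background}\label{background}

\subsection{Graphs and trees}

Graphs are simple and undirected, with vertex set contained in $\nats$. Identifying a graph with its characteristic function, we obtain a closed set $\Gr\subseteq\Cantor$. An \emph{embedding} is an injective map on vertices that sends edges to edges. Its image, with the image edges, is a \emph{copy}. We write $G\subgraph H$ if $G$ embeds in $H$. A graph is \emph{rayless} if it has no infinite path. An \emph{odd wheel} is a cycle of odd length together with a further vertex adjacent to all its vertices.

A rooted graph \emph{embeds at} a vertex $v$ of $H$ if some embedding sends its root to $v$. Copies at $v$ are called \emph{disjoint} if they share only $v$. A \emph{branch} of $H$ at $v$ is the graph induced by $v$ and a component of $H-v$ containing a neighbor of $v$; it is rooted at $v$. The branches of a rooted graph are those at its root. Containment between rooted graphs always respects the roots. A connected rooted graph \emph{properly contains} a finite connected rooted graph $Q$ if it contains $Q$ and has more edges. To \emph{attach} $Q$ at $v$ is to add a new copy of $Q$ with its root identified with $v$.

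We order $\baire$ by the Kleene--Brouwer order: $\sigma<\tau$ if $\sigma$ properly extends $\tau$ or branches off to the left of it. The extensions of a string form a convex set. Every infinite descending sequence in a tree converges to a path, and a tree is ill-founded if and only if this order on it is.

A \emph{family of trees} is a continuous map $x\mapsto T_x$ from $\Cantor$ to the trees on $\nats$. A \emph{code} for it is a real that gives, for each $\sigma$, a finite description of the clopen set $\{x:\sigma\in T_x\}$. We put
\[A_\sigma:=\{x: T_x\text{ has a path extending }\sigma\},\qquad A:=A_{\langle\rangle}.\]

\subsection{Wadge and Weihrauch reducibility}

We follow \cite{Kechris,Mos} for descriptive set theory. Hardness and completeness for boldface classes refer to continuous reductions, and for lightface classes to computable reductions. We write $\LO$ for the space of linear orders on $\nats$ and $\WO$ for the set of well-orders. By the \emph{boundedness theorem}, the order types in an analytic subset of $\WO$ are bounded below $\omega_1$.

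A problem $f$ is Weihrauch reducible to $g$, written $f\le_{\mathrm W}g$, if $f$ can be computed with one call to $g$; see \cite{BGP}. The parallelization $\widehat g$ solves countably many instances of $g$ at once. As in \cite{CP}, $\sg_G$ is the characteristic function of $\Sub(G)$, and $\wf$ decides whether a tree is well-founded. For computable $G$, the set $\Sub(G)$ is $\Sigma^1_1$, so $\sg_G\le_{\mathrm W}\wf$.

\subsection{Admissible ordinals and sharps}

An ordinal $\gamma$ is \emph{$z$-admissible} if $L_\gamma[z]$ satisfies Kripke--Platek set theory KP. Suppose $\gamma>\omega$ is such an ordinal. Then $\gamma$ is closed under ordinal exponentiation. The set $L_\gamma[z]$ is closed under $\Sigma$-recursion, contains the order type of each well-order in it, and contains a Borel code for each $\Delta^1_1(z)$ set \cite{Barwise,Mos}. We use two further theorems.

\begin{theorem}[Silver; see \cite{Har,CS}]\label{silver}
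Let $a\le_{\mathrm T}z$ be reals. If every countable $z$-admissible ordinal is a cardinal of $L[a]$, then $a^\#$ exists.
\end{theorem}

This is often stated for $a=0$ and all $z$-admissible ordinals. The proof relativizes, and by condensation an uncountable counterexample would give a countable one.

\begin{theorem}[Martin; see \cite{Har,DuBose}]\label{martin}
If $a^\#$ exists, then every game whose payoff is a finite Boolean combination of $\Pi^1_1(a)$ sets is determined.
\end{theorem}

By results of Martin and Harrington \cite{Har}, analytic determinacy holds if and only if every real has a sharp.

\section{Coding analytic sets into subgraph problems}\label{coding}

This section proves the following theorem.

\begin{theorem}\label{transfer}
From a code $c$ for a family of trees one can uniformly compute a rayless graph $G$ with the following properties.
\begin{enumerate}[$(i)$]
\item There is a $c$-computable map sending each sequence $(x_n)_{n\in\nats}$ in $\Cantor$ to a graph $H$ such that $G\subgraph H$ if and only if $x_n\in A$ for infinitely many $n$.
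\item There are sets $D_{n,v},E_{n,v,\sigma}\subseteq\Gr$ and functions $f_v:\Gr\to\Cantor$ such that, for every graph $H$,
\[G\subgraph H\iff(\forall n)(\exists^\infty v)\Big(H\in D_{n,v}\ \lor\ (\exists\sigma)\big(H\in E_{n,v,\sigma}\land f_v(H)\in A_\sigma\big)\Big).\]
For some fixed $k$, membership of $H$ in these sets and the values $f_v(H)$ are uniformly computable from $(H\oplus c)^{(\omega+k)}$.
\end{enumerate}
\end{theorem}

Thus $\Sub(G)$ is at least as hard as $A$, and it is built from Borel sets and Borel preimages of the $A_\sigma$ by countable unions and intersections.

The proof has two ingredients. The first is a graph $C_x$, the \emph{chain}, in which packing certain finite pieces amounts to descending in $T_x$. Deleting parts of the chain can confine the descent to an interval, but cannot confine it to an arbitrary subset. The second ingredient deals with inputs that do not look like chains. Any departure from the intended shape is witnessed by a finite graph, a \emph{fault}. We equip $G$ with spare material, the \emph{reserves}, which a fault completes to a whole component of $G$.

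\subsection*{Step 1: chains}

For $i\ge4$, an \emph{$i$-link} consists of two \emph{ends}, a \emph{hub} adjacent to both ends, and a cycle of length $i$, the \emph{rim}, whose vertices are all adjacent to the hub. We call $i$ its \emph{color}. To \emph{join} two vertices by an $i$-link is to add a new hub and a new rim. A link in a graph is \emph{clean} if its hub and its rim vertices lie on no further edges. All links added in our constructions are clean.

\begin{lemma}\label{links}
If an embedding sends the hub of an $i$-link to the hub of a clean $j$-link, then $i=j$ and it maps the first link onto the second, with ends going to ends.
\end{lemma}
\begin{proof}
The only cycle in the neighborhood of the hub of a clean link is its rim. So the rim goes onto the rim, and the ends go to the two remaining neighbors.
\end{proof}

Let $\varepsilon(t):=4$ for even $t$ and $\varepsilon(t):=6$ for odd $t$. To make a sequence of vertices into a \emph{$t$-track} is to join consecutive ones by $(2t+8)$-links, and to join each of them to the root by an $\varepsilon(t)$-link. The vertices of the sequence are called \emph{nodes}.

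Fix a computable enumeration of $\baire$. Given $x$, let $T^t$ consist of those among the first $t$ strings that belong to $T_x$.

\begin{definition}
The \emph{slider} $M_t$ consists of a root and a $t$-track with $t+2$ nodes. The \emph{pebble} $B$ consists of a root and one node, joined by both a $4$-link and a $6$-link.

The \emph{chain} $C_x$ consists of a root and one $t$-track for each $t$. If $\sigma_1>\dots>\sigma_l$ lists $T^t$, the nodes of this track are, in order,
\[(t,\sigma_1),\dots,(t,\sigma_l),\quad t+2-l\text{ private nodes},\quad(t+1,\sigma_1),\dots,(t+1,\sigma_l).\]
Thus tracks $t$ and $t+1$ share exactly the nodes $(t+1,\sigma)$ with $\sigma\in T^t$.
\end{definition}

We name the vertices of $C_x$ by their positions, so that track $t$ depends only on $T^t$.

Let $U$ be a final segment of $T^t$. We write $W_t(U)$ for the copy of $M_t$ whose nodes are the $(t,\sigma)$ with $\sigma\in T^t\setminus U$, the private nodes, and the $(t+1,\sigma)$ with $\sigma\in U$. These are $t+2$ consecutive nodes of track $t$. For $\sigma\in T^t$ we write $B_t(\sigma)$ for the copy of $B$ whose node is $(t+1,\sigma)$.

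\begin{lemma}\label{chain}
\
\begin{enumerate}[$(i)$]
\item The copies of $M_t$ at the root of $C_x$ are the $W_t(U)$, and those of $B$ are the $B_t(\sigma)$. No slider or pebble contains a different slider or pebble. None of these graphs, nor $C_x$, contains an odd wheel.
\item $W_t(U)$ and $W_{t+1}(U')$ are disjoint if and only if $U\subseteq U'$. The copy $B_t(\sigma)$ is disjoint from $W_t(U)$ if and only if $\sigma\notin U$, and from $W_{t+1}(U')$ if and only if $\sigma\in U'$. All other pairs of copies of different sliders, of a slider and the pebble, or of two distinct pebbles are disjoint.
\item If $U\subseteq U'\subseteq U''$, then $W_t(U')\subseteq W_t(U)\cup W_t(U'')$. If $\sigma\in U$ and $\sigma\notin U'$, then $B_t(\sigma)\subseteq W_t(U)\cup W_{t+1}(U')$.
\end{enumerate}
\end{lemma}
\begin{proof}
In all these graphs, every neighbor of the root or of a node is the hub of a clean link. By Lemma~\ref{links}, applied first at the root and then at the nodes, rooted embeddings send nodes to nodes and links to links of the same color. The only cycles inside neighborhoods are rims, and these are even. This gives $(i)$.

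Item $(ii)$ is read off from the lists of nodes. For $(iii)$, note that all $W_t(U)$ contain the private nodes, of which there are at least two. So the union of two of them covers an interval of the track. Finally, if $\sigma\in U\setminus U'$, then $W_t(U)$ contains one of the two links of $B_t(\sigma)$ and $W_{t+1}(U')$ contains the other.
\end{proof}

Let $X$ be a subgraph of $C_x$ containing the root, and let $J\subseteq\nats$. A \emph{placement} for $(X,J)$ is a choice of pairwise disjoint copies in $X$ of the sliders $M_t$ with $t\notin J$. It is \emph{good} if infinitely many copies of $B$ in $X$ are disjoint from it.

\begin{proposition}\label{placement}
The existence of a placement is an arithmetical condition on $(c,x,X,J)$. There are uniformly arithmetical conditions $\Phi$ and $\Psi_\sigma$ on $(c,x,X,J)$ such that a good placement exists if and only if
\[\Phi\ \lor\ (\exists\sigma)(\Psi_\sigma\land x\in A_\sigma).\]
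For $X=C_x$ and $J=\emptyset$, a good placement exists if and only if $x\in A$.
\end{proposition}
\begin{proof}
Each slider has finitely many copies in $C_x$. By K\"onig's lemma, the existence of a placement is arithmetical. So is the existence of one that uses a given copy of a slider, or avoids a given copy of $B$. From now on assume that a placement exists.

Suppose first that $J$ is infinite. Then $\nats\setminus J$ splits into finite maximal intervals, and a placement is an independent choice for each interval. A copy of $B$ can meet sliders from at most one interval, and the sliders from one interval can meet only finitely many copies of $B$. Hence a good placement exists if and only if infinitely many copies of $B$ in $X$ are each avoided by some placement. Indeed, we can thin these copies out so that no two concern the same interval, and then combine the placements. This condition is arithmetical.

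Now suppose that $J$ is finite, and let $m$ be least with $J\subseteq[0,m)$. The sliders to be placed with index below $m$ meet no later slider and only finitely many copies of $B$, so we can ignore them. What remains of a placement is a \emph{run}: a sequence $U_m\subseteq U_{m+1}\subseteq\cdots$, where $U_t$ is a final segment of $T^t$ and $W_t(U_t)\subseteq X$.

Let $U^-_t$ and $U^+_t$ be the least and the greatest value of $U_t$ over all runs. These are arithmetical in the data, and $(U^-_t)_t$ and $(U^+_t)_t$ are runs. By Lemma~\ref{chain}$(iii)$, every increasing sequence of final segments between them is a run. The unions $U^-:=\bigcup_tU^-_t$ and $U^+:=\bigcup_tU^+_t$ are final segments of $T_x$, so $I:=U^+\setminus U^-$ is convex in $T_x$.

Consider pairs $(t,\sigma)$ with $t\ge m$, $\sigma\in T^t$ and $B_t(\sigma)\subseteq X$. A run \emph{frees} such a pair if $\sigma\in U_{t+1}\setminus U_t$. A run is good exactly when it frees infinitely many pairs. Call such a pair \emph{open} if $\sigma\in U^+_{t+1}\setminus U^-_t$, and note that freed pairs are open. We claim that a good run exists if and only if one of the following holds:
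\begin{enumerate}[(a)]
\item there are infinitely many open pairs $(t,\sigma)$ with $\sigma\in U^-$;
\item $I$ is ill-founded.
\end{enumerate}

Suppose a run frees the pairs $(t_i,\sigma_i)$, where $t_0<t_1<\cdots$. For $i<j$ we have $\sigma_i\in U_{t_j}$ and $\sigma_j\in T^{t_j}\setminus U_{t_j}$, so $\sigma_j<\sigma_i$. All $\sigma_i$ belong to $U^+$. If infinitely many belong to $U^-$ we get (a), and otherwise we get (b).

Conversely, in each case there are open pairs $(t_i,\sigma_i)$ with $t_0<t_1<\cdots$ and $\sigma_0>\sigma_1>\cdots$. In case (a), choose pairs with $\sigma_i\in U^-$, taking $t_{i+1}$ so large that $\sigma_i\in U^-_{t_{i+1}}$. Since $\sigma_{i+1}\in T^{t_{i+1}}\setminus U^-_{t_{i+1}}$, we get $\sigma_{i+1}<\sigma_i$. In case (b), take a descending sequence in $I$ and increasing $t_i$ with $\sigma_i\in U^+_{t_i}$. As $\sigma_i\notin U^-$, Lemma~\ref{chain}$(iii)$ gives
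\[B_{t_i}(\sigma_i)\subseteq W_{t_i}(U^+_{t_i})\cup W_{t_i+1}(U^-_{t_i+1})\subseteq X,\]
so the pairs are open. In either case put
\[U_t:=U^-_t\cup\{\tau\in T^t:\tau\ge\sigma_i\text{ for some $i$ with }t_i<t\}.\]
This sequence increases and lies between $(U^-_t)_t$ and $(U^+_t)_t$, so it is a run. It frees every $(t_i,\sigma_i)$, which proves the claim.

Condition (a) is arithmetical. Condition (b) holds if and only if either $I$ is nonempty with no least element, or there is $\sigma$ such that $x\in A_\sigma$ and all extensions of $\sigma$ in $T_x$ lie in $I$. Each of these clearly implies (b). For the converse, let $I$ have a least element $\tau$ and a descending sequence $(\sigma_i)_i$. This sequence converges to a path. Let $\sigma$ be an initial segment of that path longer than both $\tau$ and $\sigma_0$. The extensions of $\sigma$ in $T_x$ form a convex set that contains some $\sigma_i$ but neither $\tau$ nor $\sigma_0$. They therefore lie between $\tau$ and $\sigma_0$, and so in $I$. This yields $\Phi$ and $\Psi_\sigma$.

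Finally, if $X=C_x$ and $J=\emptyset$, then $U^-=\emptyset$ and $I=T_x$. So (a) fails, and (b) says that $x\in A$.
\end{proof}

\subsection*{Step 2: the graph $G$}

Fix a computable injection $\kappa$ from the isomorphism types of finite connected rooted graphs to the odd numbers $\ge5$. For such a graph $Z$, let $P_Z$ be obtained by joining a new root to the root of $Z$ by a $\kappa(Z)$-link.

\begin{definition}
A finite connected rooted graph $Z$ is a \emph{fault} if one of the following holds.
\begin{enumerate}[(F1)]
\item Every branch of $Z$ properly contains a slider, and no chain $C_x$ contains $Z$.
\item $Z$ has exactly one branch, contains a slider or the pebble, and has an odd wheel avoiding the root.
\item $Z$ has exactly one branch and properly contains $P_Y$ for some fault $Y$.
\end{enumerate}
If $Z$ is a fault, we call $P_Z$ a \emph{socket}. The \emph{pieces} are the sliders, the pebble and the sockets.
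\end{definition}

This is a recursion on the number of edges, and we count faults up to isomorphism. By (F2) there are infinitely many faults. Each piece has exactly one branch. By Lemmas~\ref{links} and~\ref{chain}$(i)$, no piece contains a different piece: the color of the link at the root distinguishes each socket from all other pieces.

The set of faults is computable from $c$. The only point to check is (F1), for which we use the following observation.
\begin{equation}\label{bound}
\begin{minipage}{0.85\textwidth}
If a vertex is joined to a copy of $M_t$ by a path of length $d$ avoiding the root, then any rooted embedding into a chain sends it into one of the tracks $0,\dots,t+d+1$.
\end{minipage}
\end{equation}
This holds because only consecutive tracks meet outside the root. So in (F1) it is enough to inspect finitely many tracks, and these depend on finitely many bits of $x$.

\begin{definition}
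We define by recursion what it means to add \emph{$n$-reserves} at a vertex $v$. For $n=0$, nothing is added. To add $(n+1)$-reserves, do the following infinitely many times for each fault $Z$:
\begin{itemize}
\item join $v$ to a new vertex $v'$ by a $\kappa(Z)$-link;
\item attach at $v'$ infinitely many copies of every piece other than $P_Z$;
\item add $n$-reserves at $v'$.
\end{itemize}
We say that $v'$ is \emph{introduced for} $Z$.

The graph $G_0$ is a root at which we attach one copy of each slider, one copy of each socket, and infinitely many pebbles. The graph $G_n$ is $G_0$ with $n$-reserves added at the root. Finally, $G$ is the disjoint union of all the $G_n$.
\end{definition}

The \emph{apexes} of $G_n$ are its root and the vertices introduced for faults. With the links between them they form a tree of finite height, and everything else consists of finite graphs attached at apexes. So $G$ is rayless. It is uniformly computable from $c$, and $G_n$ contains $G_m$ whenever $m\le n$.

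\subsection*{Step 3: proof of Theorem~\ref{transfer}$(i)$}

Let $G_n[x]$ be obtained from $G_n$ by removing the sliders and pebbles attached at the root and attaching $C_x$ there instead. Its vertices of infinite degree are exactly the apexes. Every neighbor of an apex $v$ is the hub of a clean link. Links of even color at $v$ belong to $C_x$ if $v$ is the root, and to attached sliders or pebbles otherwise. A link of color $\kappa(Y)$ at $v$ either begins a copy of $P_Y$ attached at $v$, or leads to another apex.

\begin{lemma}\label{nofault}
No fault embeds at an apex of $G_n[x]$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $Z$ be a fault with as few edges as possible that embeds at some apex $v$. We apply Lemma~\ref{links} to the links at the root of $Z$.

In cases (F1) and (F2), every branch of $Z$ has a link of even color at the root. So it is mapped into $C_x$ if $v$ is the root, and into a single slider or pebble otherwise. Case (F2) is then impossible, as these graphs have no odd wheels. In case (F1), $Z$ is not contained in $C_x$ and so has at least one branch. That branch properly contains a slider, so it does not fit into a slider or pebble.

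In case (F3), $Z$ properly contains a socket $P_Y$, whose link at the root goes to a $\kappa(Y)$-link at $v$. If this link begins an attached copy of $P_Y$, then all of $Z$ is mapped into that copy, which has too few edges. Otherwise the link leads to another apex, and $Y$ embeds at that apex. This contradicts the minimality of $Z$.
\end{proof}

\begin{lemma}\label{lower}
If $x\in A$, then $G_n\subgraph G_n[x]$. If $G_0$ embeds at a vertex $v$ of $G_n[x]$, then $v$ is the root and $x\in A$.
\end{lemma}
\begin{proof}
The first statement follows from Proposition~\ref{placement}. For the second, $v$ has infinite degree, so it is an apex. Suppose $v$ was introduced for a fault $Z$. Then no copy of $P_Z$ was attached at $v$. So the link of the socket $P_Z$ of $G_0$ is mapped to a link leading to another apex, and $Z$ embeds at that apex. This contradicts Lemma~\ref{nofault}.

Hence $v$ is the root. The sliders and pebbles of $G_0$ are mapped into $C_x$, where they give a good placement. By Proposition~\ref{placement}, $x\in A$.
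\end{proof}

Given $(x_n)_n$, let $H$ be the disjoint union of the $G_n[x_n]$. If infinitely many $x_n$ are in $A$, then $H$ contains disjoint copies of infinitely many $G_n$, and hence contains $G$. Conversely, a copy of $G$ in $H$ contains infinitely many copies of $G_0$ with distinct roots. By Lemma~\ref{lower}, infinitely many $x_n$ are in $A$. This proves $(i)$.

\subsection*{Step 4: proof of Theorem~\ref{transfer}$(ii)$}

Now let $H$ be an arbitrary graph. A family of finite subgraphs containing a vertex $v$ is \emph{plentiful} at $v$ if every finite set of vertices other than $v$ is avoided by one of them.

\begin{definition}
Let $Z$ be a fault. A vertex $v$ is \emph{$Z$-ready} if, for every piece other than $P_Z$, the copies of that piece at $v$ are plentiful. Every vertex is \emph{$0$-supplied}. A vertex $v$ is \emph{$(n+1)$-supplied} if, for every fault $Z$, the $\kappa(Z)$-links from $v$ to vertices that are $Z$-ready and $n$-supplied are plentiful.
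\end{definition}

The following facts are immediate by induction. An $(n+1)$-supplied vertex is $n$-supplied. These properties are unaffected by deleting finitely many other vertices. If $G_n$ embeds at $v$, then $v$ is $n$-supplied. Being $n$-supplied is uniformly decidable from $(H\oplus c)^{(\omega)}$.

We will build embeddings of $G$ in $\omega$ steps. The \emph{parts} of $G_n$ are its attached pieces and the links between its apexes. A piece \emph{hangs} at the apex where it is attached, and a link hangs at its end nearer to the root. There are two kinds of steps.
\begin{itemize}
\item The \emph{opening step} for $G_n$ maps its root to an $n$-supplied vertex $v$. It also places some of the pieces hanging at the root, in such a way that the copies of each remaining one are plentiful at $v$.
\item An \emph{ordinary step} places one part hanging at an apex that is already placed. If the part is a link whose far end was introduced for $Z$ and carries $j$-reserves, that end is mapped to a $Z$-ready $j$-supplied vertex.
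\end{itemize}
By the definitions, an ordinary step is always possible. It can avoid any finite set of vertices other than the image of the apex at which the part hangs. We interleave the steps so that every $G_n$ is opened and every part is placed.

Call $H$ \emph{faulty} if for every $n$ and every finite set $F$, some fault embeds in $H-F$ at an $n$-supplied vertex.

\begin{lemma}\label{faulty}
If $H$ is faulty, then $G\subgraph H$.
\end{lemma}
\begin{proof}
To open $G_n$, take a copy of a fault $Z$ at an $(n+1)$-supplied vertex $u$ that avoids all vertices used so far. Take a $\kappa(Z)$-link from $u$ to a $Z$-ready $n$-supplied vertex $v$, avoiding the used vertices and the rest of that copy. The link and the fault form a copy of $P_Z$ at $v$, and all other pieces are plentiful at $v$. So we map the root of $G_n$ to $v$ and place $P_Z$. Every step uses finitely many vertices, so all steps can be carried out injectively.
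\end{proof}

From now on suppose that $H$ is not faulty. Take the first pair $(m,F)$, with $m\ge1$ and $F$ finite, such that no fault embeds in $H':=H-F$ at an $m$-supplied vertex. We work in $H'$.

For an $m$-supplied vertex $v$, let $R(v)$ be the union of those components of $H'-v$ whose branch at $v$ contains a piece. Call a vertex \emph{heavy} if the links of odd color having it as an end are plentiful. All $1$-supplied vertices and all $Z$-ready vertices are heavy.

\begin{lemma}\label{regions}
Let $v$ be $m$-supplied. A branch at $v$ that contains a socket is equal to that socket. The set $R(v)$ contains no heavy vertex. For distinct $m$-supplied vertices $v$, the sets $R(v)\cup\{v\}$ are pairwise disjoint.
\end{lemma}
\begin{proof}
A branch properly containing a socket would contain a fault of type (F3). So a branch containing a socket is finite, and its vertices other than $v$ are not heavy.

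Suppose a branch contains a slider or the pebble, and also a heavy vertex $u\ne v$. Some link of odd color at $u$ avoids $v$, so the same component of $H'-v$ contains an odd wheel. Adding a connecting path gives a fault of type (F2) at $v$, which is impossible.

Finally, let $v'\ne v$ be $m$-supplied. Both vertices are heavy, so $v'\notin R(v)$ and $v\notin R(v')$. The set $R(v)\cup\{v\}$ is connected and avoids $v'$, so it lies in the component of $v$ in $H'-v'$. That component is disjoint from $R(v')$.
\end{proof}

\begin{lemma}\label{reduction}
$G\subgraph H$ if and only if, for every $n$, there are infinitely many $(m+n)$-supplied vertices of $H'$ at which $G_0$ embeds in $H'$.
\end{lemma}
\begin{proof}
In a copy of $G$, all but finitely many components avoid $F$. Their roots witness the condition.

Conversely, assume the condition. To open $G_n$, choose an $(m+n)$-supplied vertex $v$ at which $G_0$ embeds, and place all of $G_0$ at once. Its image lies in $R(v)\cup\{v\}$. At any stage, the used vertices lie in a finite set $F'$, which includes the earlier roots $v'$, together with the sets $R(v')$. By Lemma~\ref{regions}, we can choose $v$ so that $R(v)\cup\{v\}$ avoids all of them.

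We let each ordinary step avoid $F'$, apart from the image $u$ of the apex at which the part hangs. It then automatically avoids $R(v')$ for every root $v'$ placed so far. Indeed, if $u\ne v'$, the new part is connected, avoids $v'$ and contains the heavy vertex $u$. If $u=v'$, the part is a link, since all pieces at $v'$ are already placed. After deleting $v'$ it is connected and contains its heavy far end. In both cases the new vertices lie in a component of $H'-v'$ with a heavy vertex, hence outside $R(v')$. So the construction gives an embedding of $G$.
\end{proof}

It remains to decide whether $G_0$ embeds at a given $m$-supplied vertex $v$. Define:
\begin{itemize}
\item $J$, the set of $t$ such that some branch at $v$ is isomorphic to $M_t$;
\item $X$, the union of $\{v\}$ and the branches at $v$ that properly contain a slider;
\item $N$, the union of the branches at $v$ that contain the pebble but no slider.
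\end{itemize}

We claim that $X$ embeds into a chain. Every finite part of $X$ lies in a finite connected rooted subgraph all of whose branches properly contain a slider. This subgraph is not a fault, so by (F1) it embeds into some chain. By \eqref{bound}, each vertex of $X$ has a finite set of possible images, which does not depend on the chain and can be found arithmetically. So the pairs $(x,\iota)$ such that $\iota$ embeds $X$ into $C_x$ are the paths through an infinite, finitely branching, arithmetical tree. Take its leftmost path $(x,\iota)$, put $f_v(H):=x$, and identify $X$ with its image under $\iota$. In all cases where this definition does not apply, put $f_v(H):=0^\nats$.

By Lemma~\ref{regions}, each copy of a socket at $v$ is an entire branch. A branch isomorphic to a piece contains no other piece. So the sockets, and the sliders $M_t$ with $t\in J$, can be placed without obstructing anything else. The remaining sliders must go into $X$, and infinitely many pebbles must go into $X$ or into $N$. Therefore $G_0$ embeds at $v$ if and only if every socket embeds at $v$ and one of the following holds:
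\begin{itemize}
\item $(X,J)$ has a good placement;
\item $(X,J)$ has a placement, and the copies of $B$ in $N$ are plentiful at $v$.
\end{itemize}

We can now define the sets in $(ii)$. Say that $H$ \emph{passes} $(n,v)$ if $H$ is not faulty, $v$ is an $(m+n)$-supplied vertex of $H'$, and every socket embeds at $v$ in $H'$. Take $\Phi$ and $\Psi_\sigma$ from Proposition~\ref{placement}. Put $H\in D_{n,v}$ if $H$ is faulty, or if $H$ passes $(n,v)$ and either $\Phi$ or the second alternative above holds. Put $H\in E_{n,v,\sigma}$ if $H$ passes $(n,v)$ and $\Psi_\sigma$ holds.

Lemmas~\ref{faulty} and~\ref{reduction} give the equivalence in $(ii)$. All the definitions are arithmetical in $H$, $c$ and the relation ``$v$ is $n$-supplied'', with a fixed number of quantifiers. This gives the bound $\omega+k$ and completes the proof of Theorem~\ref{transfer}.\qed

\section{Wadge and Weihrauch complexity of subgraph problems}\label{applications}

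The main results of the paper are the next three theorems.

\begin{theorem}\label{main}
There is a computable connected rayless graph $G$ such that:
\begin{enumerate}[$(i)$]
\item $\Sub(G)$ is not Borel;
\item $\Sub(G)$ is not $\Sigma^1_1$-complete, and $\wf\not\le_{\mathrm W}\widehat{\sg_G}$, so in particular $\sg_G<_{\mathrm W}\wf$;
\item $\Sub(G)$ is $\bS^1_1$-complete if and only if $0^\#$ exists.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sigma12}
The set $\{G\in\Gr:\Sub(G)\text{ is Borel}\}$ is $\bS^1_2$-hard. The reduction is computable and produces only rayless graphs.
\end{theorem}

\begin{theorem}\label{levels}
For every countable $\beta\ge\omega^2$, there are rayless graphs whose subgraph problems are $\bP^0_{\beta+1}$-complete and $\bS^0_{\beta+2}$-complete respectively.
\end{theorem}

To obtain connected graphs, let $G^+$ be $G$ with a new vertex adjacent to all others. If $G$ is rayless, so is $G^+$. Let $H_v$ be the graph induced on the neighbors of $v$ in $H$, taken to be empty if $v$ is not a vertex.

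\begin{lemma}\label{cone}
$G^+\subgraph H$ if and only if $G\subgraph H_v$ for some vertex $v$. Moreover, $G^+\subgraph H^+$ if and only if $G\subgraph H$.
\end{lemma}
\begin{proof}
Only the last implication from left to right needs an argument. If a vertex of $G$ is mapped to the new vertex of $H^+$, move it to the image of the new vertex of $G^+$.
\end{proof}

\subsection{Trees from models of $V=L[a]$}

Fix a real $a$. Let $\Theta_a$ be the following theory in the language $\{\in,\dot a\}$: KP with infinity, the axioms $\dot a\subseteq\omega$ and $V=L[\dot a]$, and for each $n$ whichever of $n\in\dot a$ and $n\notin\dot a$ is true of $a$. Let $\Theta$ be $\Theta_a$, possibly with one further axiom.

Let $\M\subseteq\Cantor$ be the set of elementary diagrams of models of $\Theta$ with domain $\nats$. We identify a model with its diagram. The set $\M$ is $\Pi^0_2(a)$, so we can write $\M=\bigcap_iO_i$ with $O_i$ uniformly $\Sigma^0_1(a)$. For $x\in\M$, let $o(x)$ be the order type of the standard, that is well-founded, ordinals of $x$. If $\omega<\delta<o(x)$, then the $\delta$-th level of the constructible hierarchy of $x$ is isomorphic to $L_\delta[a]$; see \cite{Barwise}.

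Let $T_x$ consist of the finite sequences of pairs $\langle m_i,b_i\rangle$ such that $x$ is seen to belong to $O_i$ within $m_i$ steps, and $x$ asserts that the $b_i$ are strictly decreasing ordinals. This family of trees has a code uniformly computable from $a$. Let $G_\Theta$ be the graph that Theorem~\ref{transfer} assigns to it.

For nonempty $\sigma$, we have $x\in A_\sigma$ if and only if $x\in\M$, $\sigma\in T_x$ and the last ordinal in $\sigma$ is nonstandard. Also, $\M\setminus A$ is the set of well-founded models of $\Theta$.

For countable $\eta$, the statement ``$b$ is a standard ordinal of type $\eta$'' is a Borel condition on $x$. It is expressed recursively by
\begin{equation}\label{ord}
\mathrm{ord}_\eta(b):=\bigwedge_{\xi<\eta}\bigvee_{d\in\nats}\big(d\in^xb\land\mathrm{ord}_\xi(d)\big)\ \land\ \bigwedge_{d\in\nats}\Big(d\in^xb\to\bigvee_{\xi<\eta}\mathrm{ord}_\xi(d)\Big),
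\end{equation}
where $\in^x$ is the membership relation of $x$.

\begin{lemma}\label{bounded}
\
\begin{enumerate}[$(i)$]
\item For every countable $\delta$, the set $K_\delta:=\{x:x\notin\M\text{ or }o(x)\le\delta\}$ is Borel, and so is each $A_\sigma\cap K_\delta$.
\item If $\Theta$ has well-founded models of arbitrarily large countable height, then $\Sub(G_\Theta)$ is not Borel.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(i)$, we have $o(x)\le\delta$ if and only if no $b$ satisfies $\mathrm{ord}_\delta(b)$. In that case, an ordinal $b$ of $x$ is standard if and only if $\mathrm{ord}_\eta(b)$ holds for some $\eta<\delta$.

For $(ii)$, apply Theorem~\ref{transfer}$(i)$ to constant sequences. This reduces $A$ continuously to $\Sub(G_\Theta)$. If $A$ were Borel, the well-founded models would form a Borel set, and the boundedness theorem would bound their heights.
\end{proof}

\subsection{An intermediate subgraph problem}

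The next proposition adapts Harrington's argument \cite{Har}. We use generic enumerations of ordinals and the classical back-and-forth analysis of ordinals \cite{Karp} in place of Steel's forcing with tagged trees.

Consider infinitary propositional formulas about an order $w\in\LO$. They are built from the atoms $i<_wj$ by negation and countable conjunction. Atoms have rank $1$, negation adds $1$ to the rank, and the rank of a conjunction is the supremum of the ranks of its conjuncts.

Let $\alpha$ be an infinite countable ordinal. Each bijection $e:\nats\to\alpha$ induces an order $w_e\in\WO$. For a finite injective sequence $p$ in $\alpha$, write $p\Vdash_\alpha\varphi$ if $w_e$ satisfies $\varphi$ for comeager many bijections $e$ extending $p$. By the Baire property, this relation obeys the following recursion:
\begin{itemize}
\item $p$ forces $i<_wj$ if and only if $q(i)<q(j)$ for all $q\supseteq p$ defined at $i$ and $j$;
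\item $p$ forces a conjunction if and only if it forces every conjunct;
\item $p$ forces $\neg\varphi$ if and only if no $q\supseteq p$ forces $\varphi$.
\end{itemize}

\begin{lemma}\label{shrink}
For all $\alpha$ and $p$ as above and every countable $\zeta\ge1$, there are an infinite $\alpha'<\omega^{\zeta+1}$ and a sequence $p'$ in $\alpha'$ such that $p\Vdash_\alpha\varphi\iff p'\Vdash_{\alpha'}\varphi$ for all $\varphi$ of rank at most $\zeta$.
\end{lemma}
\begin{proof}
Write $\mu\equiv_\xi\mu'$ if the ordinals $\mu,\mu'$ are equal, or if both are at least $\omega^\xi$ and they leave the same remainder on division by $\omega^\xi$. Every ordinal is $\equiv_\xi$-equivalent to one below $\omega^\xi\cdot2$. Write $(\alpha,p)\equiv_\xi(\alpha',p')$ if $p$ and $p'$ are ordered in the same way and the corresponding intervals that they cut out have $\equiv_\xi$-equivalent order types. These relations become finer as $\xi$ grows.

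Suppose $(\alpha,p)\equiv_{\xi+1}(\alpha',p')$ and $q\supseteq p$. We find $q'\supseteq p'$ with $(\alpha,q)\equiv_\xi(\alpha',q')$, treating each interval separately. If two corresponding intervals have the same type, copy the new points. Otherwise their types are $\omega^{\xi+1}\nu+\rho$ and $\omega^{\xi+1}\nu'+\rho$ with $\nu,\nu'\ge1$. Copy the new points in the last part $\rho$ exactly. For each new point in the first part, replace the gap preceding it by an $\equiv_\xi$-equivalent gap of type below $\omega^\xi\cdot2$. These finitely many gaps fit below $\omega^{\xi+1}$. On both sides, what remains of the first part is a nonzero multiple of $\omega^{\xi+1}$. So $q'$ is as required.

By induction on formulas, using the recursion above, $\equiv_\xi$-equivalent pairs force the same formulas of rank at most $\xi$. Now replace each interval of $(\alpha,p)$ by an $\equiv_\zeta$-equivalent one of type below $\omega^\zeta\cdot2$. An infinite interval stays infinite, so the resulting $\alpha'$ is infinite.
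\end{proof}

\begin{proposition}\label{cardinals}
Let $G:=G_{\Theta_a}$ and $a\le_{\mathrm T}z$. Let $g_j:\LO\to\Gr$, for $j\in\nats$, be uniformly $\Delta^1_1(z)$ functions. Suppose that $\WO$ belongs to the $\sigma$-algebra generated by the Borel sets and the sets $g_j^{-1}(\Sub(G))$. Then every countable $z$-admissible ordinal is a cardinal of $L[a]$.
\end{proposition}
\begin{proof}
Let $(h_i)_i$ list the functions $f_v\circ g_j$, with $f_v$ as in Theorem~\ref{transfer}$(ii)$. They are uniformly $\Delta^1_1(z)$. By that theorem, $\WO$ belongs to the $\sigma$-algebra generated by the Borel sets and the sets $h_i^{-1}(A_\sigma)$.

Suppose $\gamma>\omega$ is countable and $z$-admissible, but not a cardinal of $L[a]$. Then $L[a]$ contains a well-order $\prec$ of some $\beta<\gamma$ with order type $\gamma$. By condensation, ${\prec}\in L_\delta[a]$ for some countable $\delta>\gamma$. We will show that ${\prec}\in L_\gamma[z]$, which contradicts admissibility.

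For $i,k\in\nats$ and $\eta,\eta'<\beta$, let $\varphi_{i,k,\eta,\eta'}$ be the following statement about $w$: for $x=h_i(w)$, there are $b,b'$ such that $\mathrm{ord}_\eta(b)$ and $\mathrm{ord}_{\eta'}(b')$ hold and $x$ asserts $\langle b,b'\rangle\in k$. Substituting Borel codes for the bits of $h_i(w)$ into \eqref{ord}, we express these statements by formulas. By $\Sigma$-recursion, the whole family of formulas is an element of $L_\gamma[z]$. In particular, their ranks are bounded by some $\zeta<\gamma$.

Let $Y_{i,k}$ be the Borel set of those $w$ such that, for all $\eta,\eta'<\beta$,
\[w\text{ satisfies }\varphi_{i,k,\eta,\eta'}\iff\eta\prec\eta'.\]
Put $Y:=\LO\setminus\bigcup_{i,k}Y_{i,k}$. If $h_i(w)\in\M$ and $o(h_i(w))>\delta$, then $\prec$ is an element of that model, so $w\in Y_{i,k}$ for some $k$. Hence every $h_i$ maps $Y$ into $K_\delta$. By Lemma~\ref{bounded}$(i)$, all the sets $h_i^{-1}(A_\sigma)\cap Y$ are Borel, and therefore $\WO\cap Y$ is Borel. By the boundedness theorem, there is an infinite countable $\alpha$ such that no order of type $\alpha$ lies in $Y$.

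By the Baire category theorem, there are $i$, $k$ and $p$ such that $w_e\in Y_{i,k}$ for comeager many bijections $e:\nats\to\alpha$ extending $p$. Thus $\eta\prec\eta'$ if and only if $p\Vdash_\alpha\varphi_{i,k,\eta,\eta'}$. Lemma~\ref{shrink} gives $\alpha'<\omega^{\zeta+1}<\gamma$ and $p'$ with
\[{\prec}=\{(\eta,\eta'):p'\Vdash_{\alpha'}\varphi_{i,k,\eta,\eta'}\}.\]
Since $\alpha'<\gamma$, the recursion for $\Vdash_{\alpha'}$ on these formulas and their subformulas can be carried out inside $L_\gamma[z]$. So ${\prec}\in L_\gamma[z]$, as promised.
\end{proof}

For the converse direction we use Wadge's standard game argument.

\begin{lemma}\label{wadge}
If $G$ is computable from $a$ and $a^\#$ exists, then $\Sub(G)$ is Borel or $\bS^1_1$-complete.
\end{lemma}
\begin{proof}
Fix a $\Sigma^1_1$ set $C\subseteq\Cantor$ that is $\bS^1_1$-complete, and a computable retraction $\pi:\Cantor\to\Gr$. Players I and II play reals $u$ and $y$, and II wins if $u\in C\iff\pi(y)\in\Sub(G)$. This game is determined by Theorem~\ref{martin}. A winning strategy for II reduces $C$ to $\Sub(G)$. A winning strategy for I reduces $\Sub(G)$ to the complement of $C$, so that $\Sub(G)$ is coanalytic and hence Borel.
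\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $a:=0^\nats$ and $G:=(G_{\Theta_a})^+$. The sets $L_\gamma$, for countable admissible $\gamma>\omega$, are models of $\Theta_a$. So $(i)$ follows from Lemmas~\ref{bounded}$(ii)$ and~\ref{cone}.

By Lemma~\ref{cone}, $\Sub(G)$ is a countable union of uniformly computable preimages of $\Sub(G_{\Theta_a})$. Hence Proposition~\ref{cardinals} also holds with this $G$.

Suppose that $\Sub(G)$ is $\Sigma^1_1$-complete, or more generally that $\wf\le_{\mathrm W}\widehat{\sg_G}$. Then there are uniformly computable maps $g_j:\LO\to\Gr$ such that whether $w\in\WO$ can be computed from $w$ and the bits $\sg_G(g_j(w))$. Proposition~\ref{cardinals} applies with $z=0^\nats$, and says that $\omega_1^{\mathrm{CK}}$ is a cardinal of $L$. This is false, which proves $(ii)$.

If $\Sub(G)$ is $\bS^1_1$-complete, then a continuous reduction of $\LO\setminus\WO$ to it is computable from some real $z$. By Proposition~\ref{cardinals} and Theorem~\ref{silver}, $0^\#$ exists. The converse follows from $(i)$ and Lemma~\ref{wadge}.
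\end{proof}

\begin{corollary}\label{dichotomy}
The set $\Sub(G)$ is Borel or $\bS^1_1$-complete for every computable graph $G$ if and only if $0^\#$ exists. The same holds for every countable graph $G$ if and only if analytic determinacy holds.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{main} and Lemma~\ref{wadge}. Analytic determinacy gives all sharps, and so gives the dichotomy by Lemma~\ref{wadge}. Conversely, assume the dichotomy and let $a$ be a real. By Lemma~\ref{bounded}$(ii)$, $\Sub(G_{\Theta_a})$ is not Borel, so it is $\bS^1_1$-complete. By Proposition~\ref{cardinals} and Theorem~\ref{silver}, $a^\#$ exists.
\end{proof}

\subsection{The Borel subgraph problems}

\begin{proof}[Proof of Theorem~\ref{sigma12}]
Let $Q\subseteq\Cantor$ be a $\Sigma^1_2$ set that is $\bS^1_2$-complete. There are trees $\mathsf T(a,y)$, uniformly computable from $a$ and $y$, such that $a\in Q$ if and only if $\mathsf T(a,y)$ is well-founded for some real $y$. Given $a$, let $\Theta$ be $\Theta_a$ together with the axiom ``there is no real $y$ such that $\mathsf T(\dot a,y)$ has an ordinal ranking function''. The map $a\mapsto G_\Theta$ is computable.

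If $a\notin Q$, then $L_\gamma[a]$ is a model of $\Theta$ for every $a$-admissible $\gamma>\omega$. By Lemma~\ref{bounded}$(ii)$, $\Sub(G_\Theta)$ is not Borel.

If $a\in Q$, then by Shoenfield's absoluteness theorem and condensation, a witness $y$ and a ranking function belong to $L_\delta[a]$ for some countable $\delta>\omega$. No model of $\Theta$ can contain them, so $o(x)\le\delta$ for all $x\in\M$. By Lemma~\ref{bounded}$(i)$, every $A_\sigma$ is Borel. By Theorem~\ref{transfer}$(ii)$, $\Sub(G_\Theta)$ is Borel.
\end{proof}

Consequently no $\bP^1_2$ property of graphs characterizes the Borel case. This excludes in particular all analytic and coanalytic criteria, such as containing or omitting one of countably many fixed subgraphs.

\begin{proof}[Proof of Theorem~\ref{levels}]
We first check by induction on $\beta$ that every $\bS^0_\beta$ (respectively $\bP^0_\beta$) subset of $\Cantor$ is the set $A$ of a family of trees whose sets $A_\sigma$ all lie in the same class. For a clopen set, use the full tree on the set and the empty tree off it. For a union of sets with families $T^{(i)}$, let $T_x$ consist of the empty string and the strings $\langle i\rangle^\frown\tau$ with $\tau\in T^{(i)}_x$. For an intersection, split each string $\sigma$ into columns $(\sigma)_i$ by a pairing function increasing in each argument, and put $\sigma\in T_x$ if every nonempty column $(\sigma)_i$ belongs to $T^{(i)}_x$. Then $A_\sigma=\bigcap_iA^{(i)}_{(\sigma)_i}$.

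Now let $\beta\ge\omega^2$. Take such a family for a $\bS^0_\beta$-complete set $A$, and let $G$ be given by Theorem~\ref{transfer}. The sets and functions in $(ii)$ have Borel class below $\omega\cdot2$. Since $\omega\cdot2+\beta=\beta$, the condition following $(\forall n)(\exists^\infty v)$ is $\bS^0_\beta$. So $\Sub(G)$ is $\bP^0_{\beta+1}$.

For hardness, write a given $\bP^0_{\beta+1}$ set as a decreasing intersection of $\bS^0_\beta$ sets. A point belongs to the intersection if and only if it belongs to infinitely many of these sets. Reduce each of them to $A$ and apply $(i)$.

By Lemma~\ref{cone}, $\Sub(G^+)$ is $\bS^0_{\beta+2}$. As $G^+$ is connected, it embeds in a disjoint union of graphs $H_i^+$ if and only if $G$ embeds in some $H_i$. So every countable union of $\bP^0_{\beta+1}$ sets reduces to $\Sub(G^+)$.
\end{proof}

\begin{remark}
Inputs are also given by enumerations of their vertices and edges in \cite{CP}. A characteristic function computes an enumeration, and an enumeration determines the characteristic function arithmetically. Hence the three theorems of this section hold for that representation as well.
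\end{remark}

\section{Conclusions and open problems}

The induced subgraph problem has a two-line classification, whereas the subgraph problem can imitate the least regular analytic sets. A fixed computable graph suffices to express the existence of $0^\#$, and recognizing the Borel cases is $\bS^1_2$-hard. A structural classification must therefore restrict the fixed graph.

Our graphs have infinitely many vertices of infinite degree, and the reserves are nested to unbounded depth.

\begin{open}
Does ZFC prove that $\Sub(G)$ is Borel or $\bS^1_1$-complete when $G$ is locally finite, or when $G$ is a tree?
\end{open}

The nesting is also the reason why Theorem~\ref{levels} says nothing about finite levels. So the second question of \cite[\S5]{CP}, on degrees strictly between consecutive finite jumps of $\mathsf{LPO}$, remains open.

\begin{open}
Can an arithmetical $\Sub(G)$ be complete for a class other than $\bS^0_{2k+1}$ and $\bP^0_{2k+2}$?
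\end{open}

Finally, counting quantifiers shows that the set in Theorem~\ref{sigma12} is $\Sigma^1_3$, which leaves a gap.

\begin{open}
Is $\{G:\Sub(G)\text{ is Borel}\}$ a $\Sigma^1_2$ set?
\end{open}

\end{document}
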